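\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\cl}{cl}

\title[Tropical linear regression in arbitrary rank]{Tropical linear regression in arbitrary rank: or, how far strong duality extends}
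\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the best approximation of a finite set of points by a tropical
linear space of rank $k$ in dimension $n$, for Hilbert's projective metric.
For hyperplanes, Akian, Gaubert, Qi and Saadi proved that the optimal error is
an inner radius, and they left the ranks $1<k<n-1$ open. We prove a strong
duality theorem in every rank, for every closed tropically convex family of
linear spaces, with a number of witness points bounded by the dimension of the
family. On the whole tropical Grassmannian, no bounded number of witnesses
suffices when $1<k<n-1$. For lines, duality still holds up to a factor
$\log_2 n+O(1)$, which is optimal. We also give a polynomial-time
$(2+\eta)$-approximation algorithm for lines, and show that the problem is
NP-hard in every fixed rank and in every fixed codimension at least two.
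\end{abstract}
\maketitle

\section{Introduction}

\subsection{The tropical linear regression problem in arbitrary rank}
Let $\T=\R\cup\{-\infty\}$ and $1\le k\le n-1$. A \emph{tropical linear space}
of rank $k$ in $\T^n$ is described by a tropical Pl\"ucker vector $p$, indexed
by the $k$-subsets of $[n]=\{1,\dots,n\}$:
\[
L(p)=\bigcap_{|I|=k+1}\Big\{x\in\T^n \;\Big|\;
\max_{i\in I}\,(p_{I-i}+x_i)\text{ is attained at least twice}\Big\}.
\]
Here $p$ ranges over the tropical Grassmannian $\Gr(k,n)$ of \cite{SS04}. The
ranks $1$, $2$ and $n-1$ give the points, lines and hyperplanes of tropical
projective space. Fitting such a space to data is a tropical counterpart of
principal component analysis \cite{YZZ19}.

Given a finite set $\cV\subset\R^n$, we study the quantity
\begin{equation}\label{e-problem}
\delta_k(\cV):=\min_{p\in\Gr(k,n)}\ \max_{v\in\cV}\ \min_{x\in L(p)\cap\R^n}\|v-x\|_H,
\qquad \|x\|_H:=\max_i x_i-\min_i x_i .
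\end{equation}
The main theorem of Akian, Gaubert, Qi and Saadi \cite{AGQS} states that
$\delta_{n-1}(\cV)$ is the largest radius of a Hilbert ball contained in the
tropical cone generated by $\cV$. It follows that $n$ of the data points
certify the optimal value, and that the problem is equivalent to mean payoff
games. These authors note that the case $k=1$ is a linear program, and they ask
for a solution of \eqref{e-problem} when $1<k<n-1$. This question is the
subject of the present paper.

\subsection{Results}
Theorem~\ref{th-duality} extends strong duality to every rank. It applies to
any closed tropical cone $\cF$ of Pl\"ucker vectors, and expresses the least
error over $\cF$ as a supremum of lower bounds, each certified by at most
$\dim\cF$ data points. The equality of \cite{AGQS} is the case in which $\cF$
consists of all hyperplanes. Further cases are the rank $k$ subspaces of a
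given space of rank $k+1$, with $k+1$ witnesses, and the rank $k$ extensions of
a given space of rank $k-1$, with $n-k+1$ witnesses. Convexity cannot be
dropped: whenever $1<k<n-1$, the value of \eqref{e-problem} is not certified by
any bounded number of data points (Theorem~\ref{th-nowitness}).

We next measure what remains of duality on the whole Grassmannian. There are
two lower bounds $r_k\le\hat r_k\le\delta_k$. The first is the largest inner
radius of a projection of the data on $k+1$ coordinates. The second is the
inner radius of a lift of the data to Pl\"ucker space. For lines,
Theorem~\ref{th-lines} gives
\[
\hat r_2(\cV)\le\delta_2(\cV)\le\big(1+\lceil\log_2(n-1)\rceil\big)\,\hat r_2(\cV),
\]
and shows that the best possible factor is within $2$ of $\log_2n$ for
$n\ge12$. For $r_2$ the best factor is also of order $\log n$.
Theorem~\ref{th-class} shows that $\delta_k/r_k$ is bounded exactly when
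$k\le2$, or $k=n-1$, or $k=3$ and $n\le6$.

Finally, we turn to complexity. A line with error at most $(2+\eta)\delta_2$
can be found in polynomial time (Theorem~\ref{th-algo}), whereas approximating
$\delta_2$ within some constant factor larger than $1$ is NP-hard
(Theorem~\ref{th-hard-lines}). In codimension two, it is NP-hard even to decide
whether the error is zero (Theorem~\ref{th-hard-codim}). Consequently,
\eqref{e-problem} is NP-hard for every fixed $k\ge2$ and for every fixed
$n-k\ge2$.

\subsection{Related work, and discussion}
The closest work is \cite{AGQS}, whose Shapley operator we transport to
Pl\"ucker space. The duality there is derived from the Collatz--Wielandt
theorem, in the form given in \cite{AGG12}. Theorem~\ref{th-duality} is a
statement of the same type relative to a subcone, and we prove it directly. The
tropical convexity of the family of codimension one subspaces of a linear space
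is known \cite{FM19,JMRS22,Wan24}. So is the description of the point of a
tropical linear space nearest to a single point \cite{Ard04,JSY07}.
Approximation by cones with few generators, studied in \cite{Saa21}, is a
different problem.

The equation $\delta_k=0$ says that the data matrix has Kapranov rank at most
$k$, and $r_k=0$ says that it has tropical rank at most $k$ \cite{DSS05}.
Shitov \cite{Shi13}, completing \cite{DSS05,CJR11}, determined when these
conditions are equivalent. Theorem~\ref{th-class} is a metric version of his
result and depends on it. Theorem~\ref{th-lines} is a sharp quantitative form
of the equivalence in rank two, which is due to \cite{DSS05}. Kim and Roush
\cite{KR06} proved that recognizing Kapranov rank three is NP-hard. Our
hardness results add rank two, where exact recognition is easy, and fixed
codimension. They also cover non-realizable linear spaces.

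Tropical lines are metric trees, and we borrow several ideas from the fitting
of tree metrics. Our logarithmic upper bounds use the chaining argument of
Gromov's tree approximation lemma \cite{Gro87}. The use of subdominant
ultrametrics for sup-norm fitting goes back to \cite{FKW95,CF00}. Rooting the
tree at a data point is the idea of Agarwala et al.\ \cite{ABF99}, who obtained
a $3$-approximation and a hardness result for tree metrics. The link between
coloring and fitting points on a real line appears in \cite{HIL03}. In our
problem the data matrix is rectangular, and each row and each column carries an
unknown additive constant.

\subsection{Organization}
Section~\ref{sec-prelim} collects facts on tropical linear spaces. The strong
duality theorem is proved in Section~\ref{sec-duality}. Section~\ref{sec-gap}
estimates the duality gap on the whole Grassmannian. Section~\ref{sec-algo}
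contains the algorithm and the hardness results.

\section{Preliminaries}\label{sec-prelim}

\subsection{Tropical cones and inner radii}
We write $\vee$ for the entrywise maximum, $\bot$ for the vector with all
entries $-\infty$, and $\supp x$ for the set of indices of the finite entries
of $x$. A \emph{tropical cone} is a set stable under $\vee$ and under the
addition of constants of $\T$. The cone generated by $\cV$ is $\Sp(\cV)$. We
give $\T$ the topology for which $\exp:\T\to[0,\infty)$ is a homeomorphism. The
\emph{dimension} of a cone is the largest size of a set $Z$ of coordinates such
that the projection of the cone on $Z$ contains a nonempty open subset of
$\R^Z$.

Hilbert's distance $d(v,x)$ is the infimum of the $\epsilon\ge0$ such that
$\lambda+x\le v\le\epsilon+\lambda+x$ for some $\lambda\in\R$. On $\R^n$ it
equals $\|v-x\|_H$. We set $\dist(\cV,L)=\max_{v\in\cV}\inf_{x\in L}d(v,x)$.
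The \emph{inner radius} $\inrad(\cV)$ is the supremum of the radii of the balls
with center in $\R^n$ contained in $\Sp(\cV)$. For $a\neq\bot$, the hyperplane
$\cH_a$ is the space $L(p)$ with $p_{[n]-i}=a_i$.

Throughout, $\cV$ is a finite subset of $\T^n\setminus\{\bot\}$ on which no
coordinate is identically $-\infty$. We identify a matrix with its set of
columns.

\begin{theorem}[{\cite[Sections 3 and 4]{AGQS}}]\label{th-agqs}
\leavevmode
\begin{enumerate}
\item[(a)] Let $a\in\R^n$ and $r\ge0$. The ball of center $-a$ and radius $r$
lies in $\Sp(\cV)$ if and only if, for each $i$, some $v\in\cV$ with
$v_i\ne-\infty$ satisfies $v_i+a_i\ge r+v_j+a_j$ for all $j\ne i$.
\item[(b)] We have $\min_{a\neq\bot}\dist(\cV,\cH_a)=\inrad(\cV)$. If
$\cV\subset\R^n$, the minimum is attained at some $a\in\R^n$.
\end{enumerate}
\end{theorem}

\subsection{Tropical linear spaces}\label{ss-tls}
The following facts are standard \cite{SS04,MS15,BEZ21}. Let $\K$ be the field
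of complex Hahn series with real exponents, and let $\val:\K\to\T$ be the
opposite of the usual valuation. Put $N=\binom nk$. The set
$\Gr(k,n)\subset\T^N\setminus\{\bot\}$ consists of the images by $\val$ of the
Pl\"ucker vectors of the $k$-dimensional subspaces of $\K^n$, and $L(p)$ is the
image of the corresponding subspace. The \emph{Dressian}
$\Dr(k,n)\supset\Gr(k,n)$ is the set of valuated matroids of rank $k$ on $[n]$.
Both sets are closed in $\T^N\setminus\{\bot\}$. They coincide when $k\le2$ or
$k\ge n-2$, and they equal $\T^N\setminus\{\bot\}$ when $k\in\{1,n-1\}$. For
$p\in\Dr(k,n)$, the set $L(p)$ is a closed tropical cone of dimension $k$. For
every $(k-1)$-set $A$, it contains the vector $c^A$ given by $c^A_i=p_{A+i}$
for $i\notin A$ and $c^A_i=-\infty$ for $i\in A$.

A symmetric array $q\neq\bot$ belongs to $\Gr(2,n)$ if and only if it satisfies
the \emph{four-point condition}: for distinct $i,j,l,h$, the maximum of
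$q_{ij}+q_{lh}$, $q_{il}+q_{jh}$, $q_{ih}+q_{jl}$ is attained at least twice.
This holds for distances in a metric tree. It also holds for
\emph{ultrametrics}, by which we mean symmetric arrays over $\T$ with
$q_{ij}\le\max(q_{il},q_{lj})$ for distinct indices. A real ultrametric becomes
a tree distance after adding a large constant.

We shall use the following consequence of the definitions. Let $q$ be a real
array satisfying the four-point condition on the disjoint union of a set $[n]$
of rows and a set $[m]$ of columns, and let $a\in\R^n$, $b\in\R^m$. Then
\begin{equation}\label{e-online}
\text{the columns of }(a_i+b_j+q_{ij})_{i,j}\text{ lie on the line }L(p),
\quad p_{il}:=a_i+a_l+q_{il}.
\end{equation}

The next lemma is a form of the nearest point rule of \cite{Ard04,JSY07}.

\begin{lemma}\label{lem-dist}
Let $p\in\Dr(k,n)$, $v\in\T^n\setminus\{\bot\}$ and $\epsilon\in[0,\infty)$.
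Then $\dist(v,L(p))\le\epsilon$ if and only if
\begin{equation}\label{e-dist}
p_{I-i}+v_i\le\epsilon+\max_{j\in I-i}(p_{I-j}+v_j)
\qquad\text{for all }|I|=k+1\text{ and }i\in I .
\end{equation}
In that case, some $x\in L(p)$ satisfies $x\le v\le\epsilon+x$.
\end{lemma}

\begin{proof}
A point $x\in L(p)$ satisfies \eqref{e-dist} with $\epsilon=0$. So if
$x\le v\le\epsilon'+x$, then $v$ satisfies it with $\epsilon'$. This proves
necessity.

Conversely, choose a $k$-set $B$ that maximizes
$p_B-\sum_{j\in B}\max(v_j,-M)$ for arbitrarily large values of $M$. Then $p_B$
is finite, and letting $M\to\infty$ gives $p_{B+i-j}+v_j\le p_B+v_i$ for
$j\in B$, $i\notin B$. The vector $x=\bigvee_{j\in B}(v_j-p_B+c^{B-j})$ belongs
to $L(p)$ and agrees with $v$ on $B$. For $i\notin B$ we have
$x_i=\max_{j\in B}(p_{B+i-j}+v_j)-p_B\le v_i$, and \eqref{e-dist} with $I=B+i$
gives $v_i\le\epsilon+x_i$.
\end{proof}

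The following lemma lets us raise the codimension or the rank of an example.

\begin{lemma}\label{lem-pad}
Let $\cV\subset[-\Delta,\Delta]^n$, let $w\in\cV$, and put
\[
\cV'=\{(v,v_n)\mid v\in\cV\},\qquad
\cV^+=\{(v,0)\mid v\in\cV\}\cup\{(w,6\Delta+1)\}.
\]
Then $\delta_k(\cV')=\delta_{k+1}(\cV^+)=\delta_k(\cV)$. Moreover, if $\pi$
forgets the last coordinate, then $\delta_k(\cW)\le\delta_k(\pi\cW)$ for
$\cW\subset\cV'$, and $\delta_{k+1}(\cW)\le\delta_k(\pi\cW)$ for
$\cW\subset\cV^+$. The same holds with Dressians in place of Grassmannians.
\end{lemma}

\begin{proof}
If $L$ has rank $k$, then $\{(x,x_n)\mid x\in L\}$ and $L\times\T$ are tropical
linear spaces of ranks $k$ and $k+1$. This gives all the upper bounds. The
image by $\pi$ of a space of rank $k$ is contained in a space of rank $k$, so
$\delta_k(\cV)\le\delta_k(\cV')$.

Let $q$ be optimal for $\cV^+$, with error
$\epsilon\le\delta_k(\cV)\le2\Delta$, and put $p_B=q_{B\cup\{n+1\}}$ for the
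$k$-sets $B\subset[n]$. Fix $v\in\cV$ and a $(k+1)$-set $I\subset[n]$, and let
$\mu=\max_{j\in I}(p_{I-j}+v_j)$. Applying \eqref{e-dist} to $q$, the set
$I\cup\{n+1\}$ and the point $(w,6\Delta+1)$, we get
$q_I+6\Delta+1\le\epsilon+2\Delta+\mu$. Hence $\epsilon+q_I\le\mu-1$. In
particular $p=\bot$ would imply $q=\bot$. So $p$ is the contraction of $q$ by
$n+1$, a Pl\"ucker vector of rank $k$. If $\mu$ is finite and attained at $i$,
the point $(v,0)$ gives
\[
\mu\le\epsilon+\max\Big(q_I,\ \max_{j\in I-i}(p_{I-j}+v_j)\Big),
\]
and the term $q_I$ can be deleted. Thus $p$ and $v$ satisfy \eqref{e-dist}, and
$\delta_k(\cV)\le\epsilon$.
\end{proof}

\section{The strong duality theorem in arbitrary rank}\label{sec-duality}

\subsection{Tropically convex families}
For any $p\in\T^N\setminus\{\bot\}$, let $\err_\cV(p)\in[0,+\infty]$ be the
infimum of the $\epsilon\ge0$ such that \eqref{e-dist} holds for all $v\in\cV$.
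By Lemma~\ref{lem-dist}, $\err_\cV(p)=\dist(\cV,L(p))$ when $p\in\Dr(k,n)$.
Define $T:\T^N\to\T^N$ by
\begin{equation}\label{e-T}
T_B(p)=\min_{v\in\cV,\ i\notin B,\ v_i\neq-\infty}
\Big[-v_i+\max_{j\in B}(p_{B+i-j}+v_j)\Big].
\end{equation}
This map is continuous and order preserving, and it commutes with the addition
of constants. For $B\in\supp p$, put $g_B(p)=p_B-T_B(p)\in\R\cup\{+\infty\}$.
One of these numbers is nonnegative. Indeed, there are $I$ and $v\in\cV$ such
that $\max_{i\in I}(p_{I-i}+v_i)$ is finite, and then $g_{I-i}(p)\ge0$ for a
maximizer $i$. Therefore, for all $r\in\R$,
\begin{equation}\label{e-err}
\err_\cV(p)=\max_{B\in\supp p}g_B(p),\qquad
\err_\cV(p)\le r\iff p\le r+T(p).
\end{equation}

Let $\cF\subset\T^N$ be a closed tropical cone containing a vector other than
$\bot$, and let $S$ be the union of the supports of its elements. A
\emph{frame} of $\cF$ is a pair $(c,Z)$, where $c\in\cF$ has support $S$ and
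$Z\subset S$, such that for every $p\in\cF\setminus\{\bot\}$ the maximum of
$p_B-c_B$ over $B\in S$ is attained at some $B\in Z$. This notion does not
involve the data. Given a frame, we choose for each $B\in Z$ a point $v\in\cV$
attaining the minimum in $T_B(c)$, and we call these points its
\emph{witnesses}.

\begin{lemma}[Weak duality]\label{lem-weak}
Let $(c,Z)$ be a frame of $\cF$, with set of witnesses $\cW$. Then
$\err_\cW(p)\ge\min_{B\in Z}g_B(c)$ for all $p\in\cF\setminus\{\bot\}$.
\end{lemma}

\begin{proof}
After adding a constant to $p$, we have $p\le c$ and $p_B=c_B$ for some
$B\in Z$. Let $v$ be the witness chosen for $B$, and $i$ the corresponding
index in \eqref{e-T}. Then
$p_B+v_i-\max_{j\in B}(p_{B+i-j}+v_j)\ge g_B(c)$.
\end{proof}

\begin{lemma}\label{lem-size}
If $(c,Z)$ is a frame and $Z$ is minimal for this property, then
$|Z|\le\dim\cF$.
\end{lemma}

\begin{proof}
Let $B\in Z$. Since $(c,Z\setminus\{B\})$ is not a frame, there is $p^B\in\cF$
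such that $B$ is the only element of $Z$ maximizing $p^B-c$. Normalize it so
that $p^B_B=c_B$. Then $p^B_{B'}<c_{B'}$ for the other $B'\in Z$. For all
$t\in\R^Z$ close to $0$, the vector $\bigvee_{B\in Z}(t_B+p^B)\in\cF$ has entry
$c_B+t_B$ at each $B\in Z$.
\end{proof}

\begin{theorem}[Strong duality]\label{th-duality}
For every $1\le k\le n-1$ and every closed tropical cone $\cF\subset\T^N$
containing a vector other than $\bot$,
\begin{equation}\label{e-duality}
\min_{p\in\cF\setminus\{\bot\}}\err_\cV(p)
=\sup\Big\{\min_{B\in Z}g_B(c)\;\Big|\;(c,Z)\text{ is a frame of }\cF,\ |Z|\le\dim\cF\Big\}.
\end{equation}
Moreover, there is a subset of at most $\dim\cF$ points of $\cV$ for which the
minimum has the same value. When $\cF\setminus\{\bot\}\subset\Dr(k,n)$, this
value is $\min_{p\in\cF\setminus\{\bot\}}\dist(\cV,L(p))$.
\end{theorem}

\begin{proof}
The set $\{p\in\cF\mid\max_Bp_B=0\}$ is compact, and the sublevel sets of
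$\err_\cV$ are closed by \eqref{e-err}. So the minimum exists; call it
$\delta$. Lemma~\ref{lem-weak} gives the inequality $\ge$ in \eqref{e-duality}.

Fix a real number $r<\delta$. Choose $c^0\in\cF$ with support $S$, and consider
\[
\cC=\{c\in\cF\mid c\le c^0\vee(r+T(c))\}.
\]
This set is closed, contains $c^0$, and is stable under $\vee$ because $T$ is
order preserving. It is also bounded from above. Otherwise, take $c^s\in\cC$
with $\lambda_s:=\max_Bc^s_B\to+\infty$. A subsequence of $c^s-\lambda_s$
converges to some $p\in\cF\setminus\{\bot\}$. Since $c^0-\lambda_s\to\bot$, we
get $p\le r+T(p)$, which contradicts $r<\delta$. Hence $\cC$ is compact and has
a greatest element $c$, whose support is $S$.

Let $Z=\{B\in S\mid g_B(c)\ge r\}$. We claim that $(c,Z)$ is a frame. If not,
there is $p\in\cF\setminus\{\bot\}$ such that the set $A$ of maximizers of
$p-c$ is disjoint from $Z$. Thus $c_B<r+T_B(c)$ for all $B\in A$. Add a
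constant to $p$ so that $\max_{B\in S}(p_B-c_B)=\eta>0$. If $\eta$ is small,
the vector $c'=c\vee p\in\cF$ equals $c$ outside $A$, and for $B\in A$,
\[
c'_B=c_B+\eta\le r+T_B(c)\le r+T_B(c').
\]
So $c'\in\cC$, contradicting the maximality of $c$. This proves the claim.

By Lemma~\ref{lem-size}, we may shrink $Z$ until $|Z|\le\dim\cF$. Letting
$r\to\delta$ proves \eqref{e-duality}. By Lemma~\ref{lem-weak}, the minimum for
the witnesses of this frame is at least $r$. Since $\cV$ has finitely many
subsets, one set of witnesses works for all $r<\delta$.
\end{proof}

\begin{remark}
For $k=n-1$ and $\cF=\T^n$, a frame consists of any $c\in\R^n$ together with
all the coordinates. By Theorem~\ref{th-agqs}(a), the inequality
$\min_Bg_B(c)\ge r\ge0$ then says that the ball of center $-c$ and radius $r$
lies in $\Sp(\cV)$. So \eqref{e-duality} becomes the equality of
Theorem~\ref{th-agqs}(b).
\end{remark}

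\begin{corollary}\label{cor-systems}
Let $E$ be a subspace of $\K^n$ of dimension $k+1$ (resp.\ $k-1$). The minimum
of $\dist(\cV,\val F)$ over the $k$-dimensional subspaces $F\subset E$ (resp.\
$F\supset E$) is given by \eqref{e-duality}, where $\cF$ consists of $\bot$ and
the tropical Pl\"ucker vectors of these subspaces. It equals the corresponding
minimum for some subset of at most $k+1$ (resp.\ $n-k+1$) points of $\cV$.
\end{corollary}

\begin{proof}
The Pl\"ucker vectors of these subspaces, together with $0$, form the vector
space $\bigwedge^kE$ (resp.\ $\bigwedge^{k-1}E\wedge\K^n$), of dimension $k+1$
(resp.\ $n-k+1$). Its image by $\val$ is a closed tropical cone of the same
dimension.
\end{proof}

For instance, the lines through the origin correspond to the cone of
ultrametrics. A real ultrametric and the edge set of one of its minimum
spanning trees form a frame, with at most $n-1$ witnesses.
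Theorem~\ref{th-duality} also applies to the family of all $p\in\Dr(k,n)$ such
that $L(p)$ lies in a given space of rank $k+1$, realizable or not, since this
family is tropically convex \cite[Corollary 6.6]{FM19}.

\subsection{The whole Grassmannian}
We now show that the bound on the number of witnesses fails for
\eqref{e-problem} in all the intermediate ranks.

\begin{theorem}\label{th-nowitness}
Let $2\le k\le n-2$ and $m\ge1$. There is a finite set $\cV\subset\R^n$ such
that $\delta_k(\cV)>8$, whereas $\delta_k(\cW)\le8$ for every $\cW\subset\cV$
with at most $m$ points.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-pad}, we may assume that $(k,n)=(2,4)$. We use
\eqref{e-dist} with $\epsilon=8$. For $s\in[0,1]$, define $p^s\in\Gr(2,4)$ by
\[
(p^s_{12},p^s_{13},p^s_{14},p^s_{23},p^s_{24},p^s_{34})=(s-1,\,0,\,s,\,-s,\,0,\,-1).
\]
Given an ordering $(i,j,l,h)$ of $[4]$ and real numbers $\alpha\in[-2,2]$ and
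$\beta\le2$, consider the point $v$ with
$(v_i,v_j,v_l,v_h)=(8,\alpha,\beta,4)$. The inequality \eqref{e-dist} for the
set $\{i,j,l\}$ and the index $i$ reads
\begin{equation}\label{e-gadget}
p_{jl}\le\max(p_{il}+\alpha,\ p_{ij}+\beta).
\end{equation}
In each of the other inequalities, the entry of $v$ on the left exceeds the
larger entry of $v$ on the right by at most $6$. These inequalities therefore
hold for every $p^s$, whose entries lie in $[-1,1]$.

Let $\cV_0$ contain one such point for each ordering, with
$\alpha=\max_{s\in[0,1]}(p^s_{jl}-p^s_{il})$ and $\beta=-5$. Then
$\dist(\cV_0,L(p^s))\le8$ for all $s$. Conversely, suppose that $p\in\Gr(2,4)$
satisfies $\dist(\cV_0,L(p))\le8$, and normalize its largest entry to $0$.
Whenever $p_{jl}\ge-4$, \eqref{e-gadget} reduces to
$p_{jl}-p_{il}\le\alpha\le2$. Any pair is obtained from any other by at most
two exchanges, so all entries of $p$ are at least $-4$, and all these reduced
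inequalities hold. They give
\[
p_{13}-p_{34}=p_{24}-p_{34}=p_{14}-p_{12}=1,\qquad s:=p_{14}-p_{13}\in[0,1].
\]
Now normalize $p_{13}=0$ instead. Then $p_{12}+p_{34}=s-2<0=p_{13}+p_{24}$, and
the four-point condition forces $p_{23}=-s$. Hence $p=p^s$.

For $t\in\{0,1/m,\dots,1\}$, let $z^t$ be the point given by the ordering
$(2,3,1,4)$ with $\alpha=1-t-1/m$ and $\beta=t-1/m$. By \eqref{e-gadget},
$\dist(z^t,L(p^s))\le8$ if and only if $|s-t|\ge1/m$. Let $\cV$ consist of
$\cV_0$ and these $m+1$ points. No $s\in[0,1]$ satisfies all these conditions,
so $\delta_2(\cV)>8$. A subset with at most $m$ points omits some $z^t$, and is
then within distance $8$ of $L(p^t)$.
\end{proof}

\section{Inner radii and the duality gap}\label{sec-gap}

\subsection{Two lower bounds}
From now on, $\cV\subset\R^n$. For $v\in\cV$ and $|I|=k+1$, let $v^I\in\T^N$
have the entry $v_i$ at position $I-i$, for $i\in I$, and $-\infty$ elsewhere.
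Let $\widehat\cV$ be the set of all these vectors. Denoting by $\pi_I$ the
projection on the coordinates in $I$, we define
\[
r_k(\cV)=\max_{|I|=k+1}\inrad(\pi_I\cV),\qquad \hat r_k(\cV)=\inrad(\widehat\cV).
\]
Lemma~\ref{lem-dist}, applied to hyperplanes of $\T^N$, shows that
$\err_\cV(p)=\dist(\widehat\cV,\cH_p)$. Hence, by Theorem~\ref{th-agqs}(b),
\begin{equation}\label{e-rhat}
\hat r_k(\cV)=\min_{p\in\T^N\setminus\{\bot\}}\err_\cV(p).
\end{equation}

\begin{proposition}\label{prop-chain}
We have $r_k(\cV)\le\hat r_k(\cV)\le\delta_k(\cV)$. The equality
$\hat r_k(\cV)=\delta_k(\cV)$ holds for all $\cV$ if and only if
$k\in\{1,n-1\}$.
\end{proposition}

\begin{proof}
Suppose that $\Sp(\pi_I\cV)$ contains the ball of center $-a\in\R^I$ and radius
$r$, and let $p\ne\bot$. Among the $B\in\supp p$ with $|B\cap I|$ maximal,
choose one that maximizes $p_B+\sum_{j\in B\cap I}a_j$. Take
$i\in I\setminus B$, and let $v$ be given by Theorem~\ref{th-agqs}(a) for this
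$i$. For $j\in B\setminus I$ we have $p_{B+i-j}=-\infty$. For $j\in B\cap I$ we
have $p_{B+i-j}+v_j\le p_B+a_j-a_i+v_j\le p_B+v_i-r$. So $\err_\cV(p)\ge r$,
and \eqref{e-rhat} gives the first inequality.

The second inequality, and the equality for $k\in\{1,n-1\}$, follow from
\eqref{e-rhat}. For the other values of $k$, take $\cV$ from
Theorem~\ref{th-nowitness} with $m=N$. Theorem~\ref{th-duality} with
$\cF=\T^N$ gives $\cW\subset\cV$ with at most $N$ points such that
$\hat r_k(\cV)=\hat r_k(\cW)\le\delta_k(\cW)\le8<\delta_k(\cV)$.
\end{proof}

\subsection{Tropical lines}
In a connected graph with weighted edges, the \emph{minimax distance} between
two distinct nodes is the minimum, over the paths joining them, of the largest
weight on the path. It is an ultrametric. We view a real $n\times m$ matrix $U$
as a weighted complete bipartite graph, and denote by $U^*\le U$ the matrix of
minimax distances between rows and columns. The map $U\mapsto U^*$ is order
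preserving and commutes with the addition of constants. By \eqref{e-online},
the columns of $U^*$ lie on a line.

For a real $n\times m$ matrix $V$, we put
\[
\bar V_{ij}=V_{ij}-V_{i1}-\max_{l\in[n]}(V_{lj}-V_{l1}).
\]
The first column of $\bar V$ is zero and every column has maximum zero. Adding
constants to rows and columns changes neither $r_2$ nor $\delta_2$.

\begin{lemma}\label{lem-chain}
For $n\ge3$, we have
$\bar V\le\bar V^*+3\lceil\log_3(2\min(m,n)-1)\rceil\,r_2(V)$. In particular,
$\bar V=\bar V^*$ if the columns of $V$ lie on a line.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e-three}
\bar V_{ij}\le h+3r_2(V),\qquad\text{where }
h=\max(\bar V_{ij'},\bar V_{i'j'},\bar V_{i'j}).
\end{equation}
Write $\bar V_{ij}=h+3r$, and assume $r>0$. Then $i\ne i'$ and $h\le-3r<0$. So
a row $l$ with $\bar V_{lj'}=0$ differs from $i$ and $i'$. Add $-r$, $0$ and
$h+r$ to the rows $i$, $i'$ and $l$. The submatrix with these rows and the
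columns $j,1,j'$ becomes
\[
\begin{pmatrix}
h+2r&-r&\le h-r\\
\le h&0&\le h\\
\le h+r&h+r&h+r
\end{pmatrix}.
\]
Each diagonal entry exceeds the other entries of its column by at least $r$.
Theorem~\ref{th-agqs}(a) gives $r\le r_2(V)$, which proves \eqref{e-three}.

A path from a row to a column has odd length. If this length is between $3$ and
$3^s$, the path splits into three paths of odd length at most $3^{s-1}$. By
induction and \eqref{e-three}, $\bar V_{ij}$ exceeds the largest weight on a
path of length at most $3^s$ from $i$ to $j$ by at most $3s\,r_2(V)$. A simple
path from a row to a column has length at most $2\min(m,n)-1$, and the
inequality follows. If the columns lie on a line, then $r_2(V)=0$ by
Proposition~\ref{prop-chain}.
\end{proof}

\begin{theorem}[Duality for lines]\label{th-lines}
Let $n\ge3$, and let $\cV\subset\R^n$ have $m$ points. Then
\begin{align}
\delta_2(\cV)&\le\big(1+\lceil\log_2(n-1)\rceil\big)\,\hat r_2(\cV),\label{e-log2}\\
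\delta_2(\cV)&\le3\lceil\log_3(2\min(m,n)-1)\rceil\,r_2(\cV).\label{e-log3}
\end{align}
For every $n\ge12$, there is a set $\cV$ of $n$ points of $\R^n$ with
$r_2(\cV)\le\hat r_2(\cV)\le1$ and $\delta_2(\cV)\ge\log_2(n/\pi)$.
\end{theorem}

\begin{proof}
Inequality \eqref{e-log3} follows from Lemma~\ref{lem-chain}, since the columns
of $\bar V^*$ lie on a line.

For \eqref{e-log2}, let $p$ attain the minimum $\epsilon$ in \eqref{e-rhat}.
Subtracting $w\in\cV$ from all the points, and $w_i+w_j$ from $p_{ij}$, does
not change the error. So we may assume that $0\in\cV$. Then
$p_{jl}\le\epsilon+\max(p_{ij},p_{il})$ for distinct $i,j,l$. Let $u$ be the
minimax distance of the complete graph on $[n]$ with weights $p$, and let
$s=\lceil\log_2(n-1)\rceil$. Repeatedly halving a simple path gives
$u\le p\le u+s\epsilon$. Hence $u\neq\bot$, so that $u\in\Gr(2,n)$, and
\eqref{e-dist} shows that $\err_\cV(u)\le(s+1)\epsilon$.

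For the lower bound, label the $2n$-th roots of unity
$x_1,y_1,\dots,x_n,y_n$ in cyclic order, and put
\[
V_{ij}=\log_2|x_i-y_j|,\qquad p_{il}=\log_2|x_i-x_l|.
\]
Ptolemy's inequality gives
$|x_l-x_h||x_i-y_j|\le2\max(|x_i-x_h||x_l-y_j|,\,|x_i-x_l||x_h-y_j|)$. Thus
$\err_V(p)\le1$, and $\hat r_2(V)\le1$.

Let $\delta=\delta_2(V)$. By Lemma~\ref{lem-dist}, there is a matrix $W$ with
columns on a line and $W\le V\le W+\delta$. By Lemma~\ref{lem-chain},
$\bar W=\bar W^*$. So there are constants $a_i,b_j$ and points
$\varphi(x_i),\varphi(y_j)$ of a finite metric tree, with distance $D$, such
that
\[
W_{ij}=a_i+b_j+D(\varphi(x_i),\varphi(y_j)).
\]
Extend $\varphi$ to a continuous map on the unit circle, sending each of the
$2n$ elementary arcs onto the geodesic between the images of its ends. The
images of the closed half-circles are compact subtrees that intersect pairwise.
By the Helly property of subtrees and compactness, they have a common point
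$o$. Take $z\in\varphi^{-1}(o)$. The half-circle with midpoint $-z$ contains a
point $z'\in\varphi^{-1}(o)$, at angular distance at least $\pi/2$ from $z$.

Let $\{x_i,y_j\}$ and $\{x_{i'},y_{j'}\}$ be the ends of elementary arcs
containing $z$ and $z'$. Both corresponding geodesics pass through $o$, so the
triangle inequality gives $W_{ij'}+W_{i'j}\le W_{ij}+W_{i'j'}$. Therefore
\[
V_{ij'}+V_{i'j}-V_{ij}-V_{i'j'}\le2\delta .
\]
The angular distances from $x_i$ to $y_{j'}$ and from $x_{i'}$ to $y_j$ are at
least $\pi/2-2\pi/n\ge\pi/3$, so $V_{ij'},V_{i'j}\ge0$. Finally
$V_{ij},V_{i'j'}\le\log_2(\pi/n)$, whence $\delta\ge\log_2(n/\pi)$.
\end{proof}

\subsection{Arbitrary rank}
By Theorem~\ref{th-agqs}(b), $r_k(\cW)=0$ if and only if every projection of
$\cW$ on $k+1$ coordinates lies in a hyperplane. This means that $\cW$ has
tropical rank at most $k$ \cite[Section 2]{Shi13}. In every rank, $r_k$ bounds
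the distance to such configurations, uniformly in the number of points.

\begin{proposition}\label{prop-hoffman}
There is a constant $C=C(k,n)$ such that, for every finite $\cV\subset\R^n$,
some finite $\cW\subset\R^n$ satisfies $r_k(\cW)=0$ and
$\dist(\cV,\cW)\le C\,r_k(\cV)$.
\end{proposition}

\begin{proof}
We use Hoffman's bound \cite{Hof52}: if a system $Ax\le b$ is feasible, then a
point violating each inequality by at most $\epsilon$ is at sup-norm distance
at most $C_A\epsilon$ from a solution, where $C_A$ depends only on $A$.

Let $\epsilon=r_k(\cV)$. For each $(k+1)$-set $I$, Theorem~\ref{th-agqs}(b)
gives $a^I\in\R^I$ with $\dist(\pi_I\cV,\cH_{a^I})\le\epsilon$. Put
$a=(a^I)_I$. A \emph{type} $t$ is a choice of a pair $t(I)\subset I$ for each
$I$. It defines the linear system
\[
\Sigma_t(a,x):\qquad a^I_l+x_l\le a^I_i+x_i
\quad\text{for all }I,\ i\in t(I),\ l\in I .
\]
Give each $v\in\cV$ a type that selects the two largest numbers $a^I_i+v_i$ for
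each $I$. The corresponding system is violated at $(a,v)$ by at most
$\epsilon$.

Choose one data point $v^t$ of each type $t$ that occurs. The conjunction of
the systems $\Sigma_t(a',x^t)$, in the unknowns $a'$ and $(x^t)_t$, is
homogeneous and hence feasible. Hoffman's bound at $(a,(v^t)_t)$ yields a
solution with $\|a'-a\|_\infty\le C_1\epsilon$. Now fix this $a'$. For every
$v$ of type $t$, the system $\Sigma_t(a',\cdot)$ is feasible, and $v$ violates
it by at most $(1+2C_1)\epsilon$. So it has a solution $w$ with
$\|v-w\|_\infty\le C_2(1+2C_1)\epsilon$. Only finitely many matrices occur for
given $k$ and $n$, so $C_1$ and $C_2$ depend only on $k$ and $n$. The set $\cW$
of these points $w$ satisfies $\pi_I\cW\subset\cH_{a'^I}$ for all $I$.
\end{proof}

\begin{theorem}\label{th-class}
There is a constant $C(k,n)$ such that $\delta_k(\cV)\le C(k,n)\,r_k(\cV)$ for
all finite $\cV\subset\R^n$ if and only if $k\le2$, or $k=n-1$, or $k=3$ and
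$n\le6$.
\end{theorem}

\begin{proof}
Let $k<\min(m,n)$. The main theorem of \cite{Shi13} states that all real
$n\times m$ matrices of tropical rank at most $k$ have Kapranov rank at most
$k$ if and only if $k\le2$, or $k+1=\min(m,n)$, or $k=3$ and $\min(m,n)\le6$.
For $m\le k$, the Kapranov rank is always at most $k$. Thus the implication
$r_k(\cW)=0\Rightarrow\delta_k(\cW)=0$ holds for all finite $\cW\subset\R^n$
exactly for the listed pairs $(k,n)$. This implication is necessary for the
existence of $C(k,n)$. It is sufficient by Proposition~\ref{prop-hoffman},
since $\delta_k(\cV)\le\dist(\cV,\cW)+\delta_k(\cW)$.
\end{proof}

\section{Algorithmic aspects}\label{sec-algo}

The data are now rational. The condition $p\le r+T(p)$ is a system of tropical
linear inequalities, of polynomial size when $k$ or $n-k$ is fixed. In that
case, if $\cF$ is also given by tropical linear inequalities, deciding whether
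the value of \eqref{e-duality} is at most $r$ reduces to a mean payoff game, by
\cite{AGG12}. This applies in particular to $\hat r_k$. Recent preprints
announce quasi-polynomial \cite{OAI26} and polynomial \cite{MPG26} algorithms
for these games. Nothing below depends on them.

\subsection{Approximating the best line}
The logarithmic factor of Theorem~\ref{th-lines} limits the lower bounds $r_2$
and $\hat r_2$, but it does not limit algorithms.

\begin{theorem}\label{th-algo}
Given $m$ points $\cV\subset\mathbb{Q}^n$, $n\ge3$, and a rational
$\eta\in(0,1]$, one can compute $p\in\Gr(2,n)$ with
$\dist(\cV,L(p))\le(2+\eta)\,\delta_2(\cV)$ in $O(m(m+n)^2/\eta)$ arithmetic
operations on numbers of polynomial size.
\end{theorem}

\begin{proof}
Let $V$ be the data matrix and $\delta=\delta_2(V)$. For $b\in\R^m$, put
\[
V^b_{ij}=\bar V_{ij}+b_j,\qquad
\phi_j(b)=\max_i\big(V^b_{ij}-(V^b)^*_{ij}\big),\qquad
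\phi(b)=\max_j\phi_j(b).
\]
All minimax distances for $V^b$ can be read from a minimum spanning tree in
$O((m+n)^2)$ operations. By \eqref{e-online}, they provide a line $L$ with
$\dist(\cV,L)\le\phi(b)$. The properties of the map $U\mapsto U^*$ give
\begin{gather}
\phi(b)\le\phi(b')+\|b-b'\|_H,\label{e-lip}\\
b\ge b'\text{ and }b_j=b'_j\ \Longrightarrow\ \phi_j(b)\le\phi_j(b').\label{e-mono}
\end{gather}

Choose $W$ with columns on a line and $W\le V\le W+\delta$. The numbers
$V_{ij}-V_{i1}$ and $W_{ij}-W_{i1}$ differ by at most $\delta$. Hence
$b^\circ_j:=\max_l(V_{lj}-V_{l1})-\max_l(W_{lj}-W_{l1})$ satisfies
$|b^\circ_j|\le\delta$ and $\|V^{b^\circ}-\bar W\|_\infty\le\delta$. Since
$\bar W^*=\bar W$ by Lemma~\ref{lem-chain}, we get $\phi(b^\circ)\le2\delta$.
Then \eqref{e-lip} gives $\delta\le\phi(0)\le4\delta$. If $\phi(0)=0$ we are
done. Otherwise, put $\theta=\eta\phi(0)/4\in[\eta\delta/4,\eta\delta]$.

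The algorithm starts from $b=0$. At each step, it decreases by $\theta$ an
entry $b_j$ for which $\phi_j(b)$ is maximal. After $\lceil8m/\eta\rceil$
steps, it returns the line of the iterate with the least value of $\phi$.

To analyze it, subtract from $b^\circ$ its largest entry and round each entry
up to a multiple of $\theta$. We obtain $b^\dagger\in[-2\delta,0]^m$ with
$\phi(b^\dagger)\le2\delta+\theta\le(2+\eta)\delta$. Suppose that an iterate
satisfies $b\ge b^\dagger$ and $\phi(b)>\phi(b^\dagger)$. By \eqref{e-mono},
the selected entry satisfies $b_j>b^\dagger_j$, so the next iterate is still at
least $b^\dagger$. Starting from $0$, this can happen at most
$2\delta m/\theta\le8m/\eta$ times in a row. Hence some iterate has
$\phi(b)\le\phi(b^\dagger)$.
\end{proof}

\subsection{Hardness in rank two}
\begin{theorem}\label{th-hard-lines}
For integer matrices $V$, it is NP-hard to distinguish $\delta_2(V)\le18$ from
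$\delta_2(V)>18+1/15$.
\end{theorem}

\begin{proof}
We reduce from $3$-colorability. Given a graph, we call \emph{labels} its
vertices and two more symbols $\alpha,\beta$. A \emph{test} is a cyclic
sequence of labels $(z_1,\dots,z_{2\ell})$ with a threshold $\tau$. Its value
on a symmetric array $q$ is $\Phi(q)=\sum_{s=1}^{2\ell}(-1)^{s-1}q_{z_sz_{s+1}}$.
Write $h_x=q_{x\alpha}-q_{x\beta}$. We use the following tests:
\begin{itemize}
\item for each ordered pair of distinct vertices $x,y$, the sequence
$(x,\alpha,y,\beta)$ with $\tau=-2$, whose value is $h_x-h_y$;
\item for each edge $xy$, the sequence $(x,y,\alpha,\beta,y,x,\beta,\alpha)$
with $\tau=1$, whose value is
$2q_{xy}+2q_{\alpha\beta}-q_{x\alpha}-q_{x\beta}-q_{y\alpha}-q_{y\beta}$.
\end{itemize}
The matrix $V$ has one reference row and one reference column for each label.
It also has one row for each odd position, and one column for each even
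position, of each test. These carry the label of their position. An entry whose
row and column have the same label is called \emph{low}, and equals $-200$. The
entry given by the positions $s,s+1$ of a test equals $9(-1)^{s-1}$ for
$s<2\ell$, and $-9-\tau$ for $s=2\ell$. All other entries are $0$.

\emph{Suppose that the graph is $3$-colorable.} Take colors
$\kappa_x\in\{-1,0,1\}$, put $\kappa_\alpha=-1$ and $\kappa_\beta=1$, and let
$q_{xy}=|\kappa_x-\kappa_y|/2\in[0,1]$ for distinct labels. The two kinds of
tests have values $\kappa_x-\kappa_y$ and $|\kappa_x-\kappa_y|$, so
$0\le\Phi(q)-\tau\le4$ for all tests. Put $q_{xx}=-200$. Then $q+200$ is a tree
distance: attach for each label $x$ an edge of length $100$ at the point
$\kappa_x/2$ of $\R$. By \eqref{e-online}, any matrix $W$ obtained by
evaluating $q$ on the labels of rows and columns, and adding constants to rows
and columns, has its columns on a line.

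We add $0$ to the reference rows and columns. To the position $s$ of a test we
add $\sigma_s$, where $\sigma_1=0$ and $\sigma_{s+1}=-\sigma_s-q_{z_sz_{s+1}}$
for $s<2\ell$. As an alternating sum of at most seven numbers of $[0,1]$,
$\sigma_s$ lies in $[-4,4]$. The entry of $W$ at the positions $s,s+1$ is $0$
for $s<2\ell$, and $-\Phi(q)$ for $s=2\ell$. Thus $|W_{ij}-V_{ij}|\le9$ on
these entries, and $|W_{ij}-V_{ij}|\le1+4+4$ on all the others. Hence
$\delta_2(V)\le18$.

\emph{Suppose that $\delta_2(V)\le18+2\xi$, where $\xi=1/30$.} There is a
matrix $W$ with columns on a line and $\|V-W\|_\infty\le9+\xi$. It is the image
by $\val$ of a matrix of rank at most two. So in each $3\times3$ submatrix, the
largest of the six permutation sums occurs at least twice. The low entries of
$W$ are at most $-190$, and the others lie in $[-20,20]$. A sum that uses a low
entry is therefore smaller than any sum that does not. We apply this three
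times.

First, take two rows $i,i'$ with label $x$ and two columns $j,j'$ with labels
other than $x$. Add a column with label $x$ and a row with another label.
Exactly two sums avoid low entries, and their equality gives
$W_{ij}-W_{i'j}=W_{ij'}-W_{i'j'}$. The same holds with rows and columns
exchanged. So there are constants $a_i,b_j$ with $W_{ij}=a_i+b_j+Q_{xy}$
whenever $i$ and $j$ have distinct labels $x$ and $y$, where $Q$ is the
submatrix of reference rows and columns.

Second, the principal submatrices of $Q$ give
$Q_{xy}+Q_{yz}+Q_{zx}=Q_{yx}+Q_{zy}+Q_{xz}$. So $Q_{xy}-Q_{yx}=2(f_x-f_y)$ for
some $f$, and $q_{xy}:=Q_{xy}-f_x+f_y$ is symmetric.

Third, the submatrix of $Q$ with rows $\alpha,\beta,x$ and columns
$\alpha,\beta,y$ gives
\[
q_{xy}+q_{\alpha\beta}\le\max(q_{x\alpha}+q_{y\beta},\ q_{x\beta}+q_{y\alpha}).
\]
So the test of an edge $xy$ has value at most $|h_x-h_y|$.

Row and column constants cancel in the alternating sum of the entries of $W$
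along a test, so this sum equals $\Phi(q)$. These entries are at least $-\xi$
for odd $s$, at most $\xi$ for even $s<2\ell$, and at most $\xi-\tau$ for
$s=2\ell$. Hence $\Phi(q)\ge\tau-2\ell\xi$. It follows that
$|h_x-h_y|\le64/30$ for all vertices $x,y$, and $|h_x-h_y|\ge22/30$ for all
edges $xy$. Three half-open intervals of length $22/30$ cover the numbers
$h_x$, and they define a proper coloring.
\end{proof}

\subsection{Hardness in codimension two}
\begin{theorem}\label{th-hard-codim}
Given $n$ and $\cV\subset\{0,1\}^n$, it is NP-hard to decide whether
$\delta_{n-2}(\cV)=0$.
\end{theorem}

\begin{proof}
We reduce from $3$-SAT. Let $X$ consist of two elements $s,t$, and two elements
$\ell,\ell'$ for each literal $\ell$. A \emph{rule} $(e\mid A)$ will express
that $e$ is spanned by $A$. We use the rules
\begin{enumerate}
\item $(e\mid s,t)$ for each $e\in X\setminus\{s,t\}$;
\item $(\ell\mid s)$ and $(\ell\mid\ell')$ for each literal $\ell$;
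\item $(s\mid x,\bar x)$ for each variable $x$;
\item $(t\mid s,\ell_1',\ell_2',\ell_3')$ for each clause with literals
$\ell_1,\ell_2,\ell_3$.
\end{enumerate}
The coordinates are two copies $e^1,e^2$ of each $e\in X$, so that $n=2|X|$.
The points of $\cV$ are the indicator vectors $\mathbf 1_S$ of the sets
$S=\{e^1,e^2\}$, for $e\in X$, and $S=\{e^1\}\cup\{a^1,a^2\mid a\in A\}$, for
the rules $(e\mid A)$.

Suppose that the formula is satisfiable, and fix a satisfying assignment. Let
$f_s,f_t$ be a basis of $\mathbb C^2$. Put $f_\ell=0$ and $f_{\ell'}=f_t$ if
$\ell$ is true, and $f_\ell=f_{\ell'}=f_s$ if $\ell$ is false. For each rule
$(e\mid A)$, the vector $f_e$ is a linear combination of the $f_a$, $a\in A$.
The subspace
\[
F=\Big\{y\in\K^n\;\Big|\;\sum_{e\in X}(y_{e^1}+y_{e^2})f_e=0\Big\}
\]
has codimension two. Every complex number is a sum of two nonzero ones. Hence
each of our sets $S$, as well as the set of all coordinates, is the set of
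nonzero entries of a complex vector of $F$. So the cone $\val F$ contains the
origin and the vector equal to $1$ on $S$ and to $-\infty$ elsewhere. It
contains their maximum $\mathbf 1_S$. Thus $\delta_{n-2}(\cV)=0$.

Conversely, suppose that $\cV\subset L(p)$ with $p\in\Gr(n-2,n)$. The array
$q_{ij}=p_{[n]\setminus\{i,j\}}$ is a valuated matroid of rank two, and the
pairs maximizing $q$ are the bases of a matroid. Let $\cl$ be its closure
operator. We claim that $j\in\cl(S-j)$ for each of our sets $S$ and each
$j\in S$. Otherwise, some flat $\cl(i)$ of rank one contains $S-j$ but not $j$.
Then $j$ is the only element of $S$ forming a basis with $i$. So
$\max_{l\ne i}(q_{il}+(\mathbf 1_S)_l)$ is attained only at $l=j$, which
contradicts $\mathbf 1_S\in L(p)$.

By the claim, $\cl(e^1)=\cl(e^2)$. Identifying the two copies, we get
$e\in\cl(A)$ for every rule $(e\mid A)$. By (1), $\{s,t\}$ is a basis. By (3),
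a literal and its negation are not both loops, so some assignment makes true
all the literals that are loops. If $\ell$ is not a loop, (2) gives
$\cl(\ell')=\cl(\ell)=\cl(s)$. Since $t\notin\cl(s)$, (4) shows that every
clause contains a literal that is a loop. The formula is therefore satisfied.
\end{proof}

\begin{corollary}\label{cor-hard}
For every fixed rank $k\ge2$, it is NP-hard to approximate $\delta_k$ within
the factor $271/270$. For every fixed codimension $n-k\ge2$, it is NP-hard to
approximate $\delta_k$ within any finite factor. Both statements remain true if
$\Gr(k,n)$ is replaced by $\Dr(k,n)$ in \eqref{e-problem}.
\end{corollary}

\begin{proof}
The Grassmannian and the Dressian coincide in rank two and in codimension two.
Apply Lemma~\ref{lem-pad} a fixed number of times to the instances of
Theorems~\ref{th-hard-lines} and~\ref{th-hard-codim}.
\end{proof}

For the Grassmannian and fixed $k\ge3$, the theorem of Kim and Roush
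\cite{KR06}, combined with Lemma~\ref{lem-pad}, already excludes every finite
factor.

\section{Concluding remarks}
The strong duality of \cite{AGQS} comes from the tropical convexity of the
family of hyperplanes, and it holds in every rank for closed families with this
property. For the whole Grassmannian in the intermediate ranks, we obtained
approximate statements and showed that exact ones of the same kind are false.

Some quantitative questions remain. We do not know the best approximation
factor for lines, which lies between $271/270$ and $2$ unless
$\mathrm P=\mathrm{NP}$. The best factor in \eqref{e-log3} is determined only
up to a constant multiple. We also do not know whether regression over the
Dressian in a fixed rank $k\ge3$ admits a polynomial-time approximation within
a finite factor.

\end{document}
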